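\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\PSL}{PSL}
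\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ri}{ri}

\begin{document}

\title[Optimal line packings from 2-groups and nonsolvable groups]{Optimal line packings from arbitrary 2-groups and from nonsolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iverson, Jasper and Mixon constructed equiangular central group frames over a family of Suzuki 2-groups, all of nilpotency class two. We show that every finite 2-group embeds in a 2-group that generates a nontrivial frame of this kind. We also obtain such frames over the direct product of $\PSL_2(q)$ with a suitable abelian group, for every sufficiently large prime power $q\equiv1\pmod 4$. The congruence is necessary for frames with Hadamard parameters. Both results rest on a rounding theorem for arrays over abelian 2-groups. It yields a convexity criterion that decides, up to a boundary case, which finite groups occur as direct factors.
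\end{abstract}

\section{Introduction}

Which finite groups can generate an optimal packing of lines? Suppose that $n$ lines in $\C^m$ are represented by unit vectors $\phi_1,\dots,\phi_n$. Welch's inequality \cite{Wel} reads
\[
\max_{i\neq j}|\langle\phi_i,\phi_j\rangle|\geq\sqrt{\frac{n-m}{m(n-1)}},
\]
and the configurations that attain it are the \emph{equiangular tight frames} (ETFs). The ETFs that are orbits of an abelian group correspond to difference sets in its character group \cite{SH,XZG}.

For a general finite group $G$, the analogue of a harmonic frame is a \emph{central group frame} \cite{VW,TH}. One selects a set $D$ of irreducible characters $\chi$, with degrees $d_\chi$ and unitary representations $\pi_\chi$, and forms the vectors
\[
\phi_g=\big(\sqrt{d_\chi}\,\pi_\chi(g)\big)_{\chi\in D}\qquad(g\in G).
\]
These make a tight frame of $n=|G|$ vectors in dimension $m=\sum_{\chi\in D}d_\chi^2$. Iverson, Jasper and Mixon \cite{IJM} call $D$ a \emph{hyperdifference set} when this frame is equiangular. Their main theorem supplies hyperdifference sets for a family of Suzuki 2-groups of order $2^{4k+2}$. Their frames have \emph{Hadamard parameters}, meaning that
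\begin{equation}\label{eq:had}
m=\tfrac12\big(n\pm\sqrt n\big).
\end{equation}

Subsequent work produced other ETFs with nonabelian symmetry by allowing more general transitive actions \cite{IJM2}. The dual objects, difference sets that are unions of conjugacy classes, were studied by Gow and Quinlan \cite{GQ} and by Di and He \cite{DH}, again in groups of Suzuki type. As far as we know, every group previously shown to have a nontrivial hyperdifference set is nilpotent of class at most two. It is also observed in \cite{IJM} that all examples known there are self-dual.

None of these features is necessary. We prove the following for hyperdifference sets with Hadamard parameters.
\begin{enumerate}[(i)]
\item Every finite 2-group is a subgroup of a 2-group with such a set (Corollary~\ref{cor:2gp}). In particular, the nilpotency class and the derived length are unbounded.
\item For all sufficiently large $q$, the simple group $\PSL_2(q)$ is a direct factor of a group with such a set if and only if $q\equiv1\pmod4$. The other factor can be taken abelian (Theorem~\ref{thm:psl}).
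\item The character table of any finite group $G$ determines two compact convex sets. If $G$ is a direct factor of a group with such a set, then they meet. If their relative interiors meet, then $G\times A$ has such a set for some abelian group $A$ (Theorem~\ref{thm:crit}).
\end{enumerate}
The gain lies in the groups. ETFs of the sizes \eqref{eq:had} were already available without any group \cite{Sz}. Unlike the construction in \cite{IJM}, ours uses characters of several degrees, and it requires a very large abelian factor.

Section~2 restates the problem in terms of sign vectors. Section~3 proves the rounding theorem, and Section~4 derives the criterion (iii) from it. The last two sections contain the examples. A reader interested only in 2-groups may pass directly from Section~3 to Section~5.

\section{Hyperdifference sets and flat vectors}

Let $G$ be a finite group of order $n$, and put $X=\Irr(G)$. We write $\delta_\chi$ for the standard basis vectors of $\C^X$, with $\delta_1$ belonging to the trivial character, and $\one$ for the all-ones vector. Each $c\in\C^X$ determines a class function
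\[
\theta_c=\sum_{\chi\in X}c_\chi d_\chi\chi,\qquad\text{and}\qquad
\frac1n\sum_{g\in G}|\theta_c(g)|^2=\sum_{\chi\in X}d_\chi^2|c_\chi|^2 .
\]
Thus $\theta_\one$ is the regular character.

\begin{defn}
A vector $c$ is \emph{flat} if $|\theta_c(g)|^2=n$ for every $g\in G$. The set of flat vectors is denoted $\Omega(G)$. A \emph{Hadamard hyperdifference set} is a hyperdifference set that satisfies \eqref{eq:had}.
\end{defn}

When $n>4$, such a set is nontrivial, in the sense that $1<m<n-1$.

\begin{lemma}\label{lem:flat}
A set $D\subseteq X$ is a Hadamard hyperdifference set if and only if the sign vector $\epsilon=\one-2\sum_{\chi\in D}\delta_\chi$ is flat.
\end{lemma}

\begin{proof}
We have $\theta_\epsilon(1)=n-2m$, while $\theta_\epsilon(g)=-2\langle\phi_g,\phi_1\rangle$ for $g\ne1$. So \eqref{eq:had} says that $\theta_\epsilon(1)^2=n$, and equiangularity says that $|\theta_\epsilon|$ is constant away from $1$. The mean of $|\theta_\epsilon|^2$ is $n$ for every sign vector, and the claim follows.
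\end{proof}

Write $\D=\Z[1/2]$ for the ring of dyadic rationals.

\begin{defn}
An \emph{array} is a function $f\colon T\to\Q^X$ on a finite abelian 2-group $T$. It is \emph{dyadic} if its values lie in $\D^X$. Its Fourier transform is $\hat f(\lambda)=\sum_tf(t)\lambda(t)$, and its \emph{covariance} is
\[
\Cov f=\sum_{t\in T}f(t)f(t)^{\top}=\frac1{|T|}\sum_{\lambda\in\widehat T}\hat f(\lambda)\hat f(\lambda)^*.
\]
For $\Omega\subseteq\C^X$, we call $f$ an \emph{$\Omega$-array} if $\hat f$ takes all its values in $\Omega$.
\end{defn}

\begin{lemma}\label{lem:signarray}
Suppose $F\colon T\to\{\pm1\}^X$ satisfies $|T|^{-1/2}\hat F(\lambda)\in\Omega(G)$ for all $\lambda\in\widehat T$. Then $G\times\widehat T$ has a Hadamard hyperdifference set.
\end{lemma}

\begin{proof}
View $F$ as a sign vector indexed by $\Irr(G\times\widehat T)=X\times T$. Its class function takes the value $\theta_{\hat F(\lambda)}(g)$ at $(g,\lambda)$, so Lemma~\ref{lem:flat} applies.
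\end{proof}

\section{Rounding arrays over abelian 2-groups}

In this section $X$ is any finite set, and $\Omega\subseteq\C^X$ is closed under multiplication by unimodular scalars. The next theorem lets us exchange the values of an array for any other vectors with the same second moments and the same span.

\begin{theorem}\label{thm:round}
Let $f_1,\dots,f_r$ be dyadic $\Omega$-arrays, and let $e_1,\dots,e_s\in\D^X$ be nonzero. Suppose that
\begin{enumerate}[(i)]
\item $\sum_i\beta_i\Cov f_i=\sum_j\gamma_je_je_j^\top$ for some positive $\beta_i,\gamma_j\in\D$ with $\sum\beta_i=\sum\gamma_j=1$, and
\item the values of the $f_i$ generate the same $\D$-module as the $e_j$.
\end{enumerate}
Then there is an array $F\colon T\to\{\pm e_1,\dots,\pm e_s\}$ such that $|T|^{-1/2}\hat F(\lambda)\in\Omega$ for all $\lambda\in\widehat T$.
\end{theorem}

Several ingredients have precedents. We assemble arrays from pieces with disjoint spectra, as with the building sets of Davis and Jedwab \cite{DJ} and the bent rectangles of Agievich \cite{Ag}. Integer-valued flat arrays serve as intermediate objects in the work of Dobbertin and Leander \cite{DL}. The first lemma below uses Wilson's cyclotomic method \cite{Wil}.

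\subsection{Packing affine images}
An \emph{affine} map of abelian groups is a homomorphism followed by a translation.

\begin{lemma}\label{lem:cyc}
Let $E$ be a finite elementary abelian 2-group and $K$ a finite set. There are an elementary abelian 2-group $W$, a power of two $M$, and disjoint $M$-element subsets $W_k\subseteq W$ $(k\in K)$ with the following property. For every function $g\colon E\to K$, there are $M$ affine maps $E\to W$ whose values at each $a\in E$ enumerate $W_{g(a)}$.
\end{lemma}

\begin{proof}
Choose a power of two $Q\geq4$ so that we may regard $E\le\F_Q$ and $K\subseteq\F_Q^\times$. Let $\mathrm N\colon\F_{Q^j}\to\F_Q$ be the norm. Weil's bound \cite[Theorem~5.41]{LN} states that $|\sum_u\psi(P(u))|\le(d-1)Q^{j/2}$ when $\psi$ is a multiplicative character of $\F_{Q^j}$ of order $Q-1$, and $P$ is a monic polynomial with $d$ distinct roots that is not a $(Q-1)$st power. Expanding in powers of $\psi$, we find that the system
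\[
\mathrm N(u+a)=g(a)\qquad(a\in E)
\]
has $Q^j(Q-1)^{-|E|}+O(Q^{j/2})$ solutions $u$. For large $j$, it is therefore solvable for every $g$. Given a solution, take the maps $a\mapsto z(u+a)$ with $\mathrm N(z)=1$. They have the required property with $W_k=\mathrm N^{-1}(k)$, except that their number is $M_j=(Q^j-1)/(Q-1)$.

Since $M_{j+1}=QM_j+1$ is coprime to $M_j$, some power of two equals $\alpha M_j+\alpha'M_{j+1}$ with nonnegative integers $\alpha,\alpha'$. Place $\alpha$ copies of the construction for $j$ and $\alpha'$ copies of the construction for $j+1$ in disjoint cosets of a large elementary abelian 2-group.
\end{proof}

\begin{lemma}\label{lem:design}
Let $T$ be a finite abelian 2-group and $c\colon T\to K$ a function to a finite set. There are a finite abelian 2-group $U$, disjoint sets $U_k\subseteq U$, and injective affine maps $\iota_y\colon T\to U$ $(y\in Y)$, with $|Y|$ a power of two, such that $y\mapsto\iota_y(t)$ is a bijection $Y\to U_{c(t)}$ for each $t\in T$.
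\end{lemma}

\begin{proof}
Injectivity can be arranged at the end, by replacing $\iota_y$ with the maps $t\mapsto(\iota_y(t),t+z)$ for $z\in T$. We induct on the exponent of $T$. Lemma~\ref{lem:cyc} handles exponent at most two.

Otherwise put $E=T/2T$, write $\bar t$ for the image of $t$ in $E$, and choose a set-theoretic section $\sigma\colon E\to T$. Then $t\mapsto(\bar t,t-\sigma(\bar t))$ is a bijection onto $E\times2T$, which has smaller exponent. Transfer $c$ along this bijection, and obtain $U'$, $U'_k$ and $(\iota'_y)_{y\in Y'}$ by induction. After embedding $U'$ in a power of a large cyclic 2-group, we may assume that the linear parts of the $\iota'_y$ on $2T$ extend to homomorphisms $\varphi_y\colon T\to U'$. Then
\[
\iota'_y(\bar t,t-\sigma(\bar t))=\varphi_y(t)+g_y(\bar t)
\]
for some functions $g_y\colon E\to U'$.

Apply Lemma~\ref{lem:cyc} to $E$ with index set $U'$. For each $y\in Y'$, each $z\in U'$, and each of the $M$ maps $\omega$ that the lemma attaches to the function $g_y-z$, take the affine map
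\[
t\mapsto(\varphi_y(t)+z,\ \omega(\bar t))\in U'\times W.
\]
There are $|Y'||U'|M$ of these. Define disjoint sets
\[
U_k=\{(u,w): w\in W_{x}\text{ and }u+x\in U'_k\text{ for some }x\in U'\}.
\]
The values of our maps at $t$ lie in $U_{c(t)}$. Conversely, a point $(u,w)\in U_{c(t)}$ determines $x$, then $y$ through $\varphi_y(t)+g_y(\bar t)=u+x$, then $z=u-\varphi_y(t)$, and finally $\omega$. So it is attained exactly once.
\end{proof}

We also need a theorem of Gruslys, Leader and Tomon \cite[Section~2.2]{GLT}. Suppose that, for some $r$, a family of subsets of a finite set $Z$ can be given nonnegative integer multiplicities so as to cover every point exactly $r$ times, and also so as to cover every point $1$ modulo $r$ times. Then some power $Z^N$ can be partitioned into sets, each of which is the product of a member of the family in one coordinate with singletons in the others.

\begin{lemma}\label{lem:tile}
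Let $T$ be a finite abelian 2-group, and let $S\subseteq T$ have $2^j$ elements, where $j\geq1$. Then some power of $T$ can be partitioned into images of $S$ under injective affine maps.
\end{lemma}

\begin{proof}
Take $Z=T^j$, with the family of all translates of the $j$ coordinate copies of $S$. The translates of one copy cover each point $2^j$ times. Now identify subsets with their sums in the group ring. Every nonzero ideal of $\F_2[T]$ contains $T$, because $\F_2T$ is the only minimal ideal. Hence $T=aS+2b$ for some $a,b\in\Z[T]$. Multiplying these identities over the $j$ coordinates shows that $Z$ is congruent modulo $2^j$ to an integer combination of members of the family. Reduce its coefficients to nonnegative residues, and apply the quoted theorem with $r=2^j$.
\end{proof}

\subsection{Weights and the parallelogram law}
A \emph{weight} is a finite formal sum $\mu=\sum c_v[v]$ with $v\in\D^X$ and $0\le c_v\in\D$, subject to $[-v]=[v]$ and $[0]=0$. Its covariance is $\sum c_vvv^\top$. We call $\mu$ \emph{realizable} if
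\[
\mu=\nu^{-1}\sum_{t\in T}[f(t)]
\]
for some integral power $\nu$ of $4$ and some dyadic array $f$ with $\hat f(\widehat T)\subseteq\sqrt\nu\,\Omega$. Taking the tensor product of $f$ with the array $(1,1,1,-1)$ on $\Z_2^2$ multiplies $\nu$ by $4$ and leaves $\mu$ unchanged. We may therefore always assume that $\nu$ is large.

The basic construction is as follows. Given affine maps $\iota_y\colon T\to U$ indexed by an elementary abelian group $Y=\F_2^N$ of order $M$, define an array on $U\times Y$ by
\begin{equation}\label{eq:stack}
f'(u,b)=\sum_{y\in Y}(-1)^{y\cdot b}\sum_{t:\ \iota_y(t)=u}f(t).
\end{equation}
Its Fourier coefficient at $(\lambda,y)$ is $M\sum_tf(t)\lambda(\iota_y(t))$. This is a unimodular multiple of $M$ times a Fourier coefficient of $f$. Thus $f'$ realizes some weight, with $\nu'=M^2\nu$.

Let $\sim$ be the smallest equivalence relation on weights such that
\begin{equation}\label{eq:par}
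\mu_0+2c[v]+2c[w]\ \sim\ \mu_0+c[v+w]+c[v-w]
\end{equation}
for every weight $\mu_0$, all $v,w\in\D^X$, and $0\le c\in\D$. This relation is compatible with sums and with positive dyadic multiples. Taking $v=w$ gives $4c[v]\sim c[2v]$.

\begin{lemma}\label{lem:moves}
Realizability is preserved by $\sim$ and by convex combinations with dyadic coefficients.
\end{lemma}

\begin{proof}
Suppose $f_0$ and $f_1$ realize $\mu_0$ and $\mu_1$. We may assume that they have the same $\nu$ and, extending by zero, the same domain $T$. The array on $T\times\Z_2^2$ with value $f_0(t)$ at $(t,x,0)$ and $(-1)^xf_1(t)$ at $(t,x,1)$ realizes $(\mu_0+\mu_1)/2$. Iteration gives all dyadic convex combinations.

Next let $f$ realize the left side of \eqref{eq:par}, with $v,w\neq0$ and $2c\nu\in\Z$. Choose $2c\nu$ disjoint pairs $\{t,t'\}\subseteq T$ with $f(t)=\pm v$ and $f(t')=\pm w$. Apply Lemma~\ref{lem:design} to the partition of $T$ into these pairs and singletons, and form $f'$ as in \eqref{eq:stack}. A singleton $t$ produces $M^2$ entries equal to $\pm f(t)$. A pair produces $M$ points $u$, at each of which
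\[
f'(u,b)=(-1)^{y\cdot b}f(t)+(-1)^{y'\cdot b}f(t').
\]
Here $y\ne y'$, since the maps are injective. So half of these $M^2$ entries are $\pm(v+w)$, and half are $\pm(v-w)$. All other entries vanish. Hence $f'$ realizes the right side of \eqref{eq:par}.

Conversely, suppose the right side is realizable. By what we just proved, so is $\mu_0+\frac c2[2v]+\frac c2[2w]$. Replacing $(f,\nu)$ by $(f/2,\nu/4)$ changes every term $a[u]$ to $4a[u/2]$. The forward move $4a[u/2]\to a[u]$ then restores the terms of $\mu_0$, and we obtain the left side.
\end{proof}

\begin{lemma}\label{lem:connect}
If two weights $\mu,\mu'$ have the same covariance, and their supports generate the same $\D$-module $\Lambda$, then $\mu\sim\mu'$.
\end{lemma}

\begin{proof}
Consider the $\D$-module generated by the symbols $[v]$, $v\in\Lambda$, modulo the parallelogram relations $2[v]+2[w]=[v+w]+[v-w]$. By the Jordan--von Neumann argument, $\frac14([v+w]-[v-w])$ is bilinear in this module, and it equals $[v]$ when $v=w$. Since $\Lambda$ is free over $\D$, the image of a weight depends only on its covariance. Thus $\mu-\mu'$ is a combination of parallelogram relations, and so
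\[
\mu+\kappa\sim\mu'+\kappa
\]
for some weight $\kappa$ supported in $\Lambda$. It remains to cancel $\kappa$.

Say that $\mu$ \emph{supplies} a weight if some positive integer multiple of $\mu$ is equivalent to that weight plus another weight. The vectors $v$ for which $\mu$ supplies $[v]$ include the support of $\mu$. By \eqref{eq:par}, they are closed under sums, differences and halving. Hence $\mu$ supplies $\kappa$, and so does $\mu'$. For some $N$, it follows that
\[
N\mu+\mu\sim N\mu+\mu'\qquad\text{and}\qquad N\mu'+\mu\sim N\mu'+\mu'.
\]
Let $L\geq2N$ be a power of two. We can change the $L$ summands of $L\mu$ into $\mu'$ one at a time, since at each stage at least $N$ of the other summands are alike. Therefore $L\mu\sim L\mu'$, and we divide by $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:moves}, the weight $\sum_i\beta_i\sum_t[f_i(t)]$ is realizable. By Lemmas~\ref{lem:moves} and~\ref{lem:connect}, so is $\sum_j\gamma_j[e_j]$. An array $f$ that realizes the latter has values in $\{0,\pm e_1,\dots,\pm e_s\}$. Its support $S$ has exactly $\nu$ elements, because $\sum\gamma_j=1$. Lemma~\ref{lem:tile} partitions an abelian 2-group $U$ into sets $\iota_y(S)$, and the number $M=|U|/\nu$ of these is a power of two. The array \eqref{eq:stack} then takes all its values in $\{\pm e_j\}$, and its domain has order $M|U|=M^2\nu=\nu'$, as required.
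\end{proof}

\section{A convexity criterion for direct factors}

We return to a finite group $G$ of order $n$, with $X=\Irr(G)$, and define
\[
\cS(G)=\conv\{\epsilon\epsilon^\top:\epsilon\in\{\pm1\}^X\},\qquad
\cF(G)=\conv\{\re(cc^*):c\in\Omega(G)\}.
\]
Write $\ri$ for relative interior. The affine hull of $\cS(G)$ consists of the symmetric matrices with unit diagonal. Its relative interior consists of the matrices $\E[\epsilon\epsilon^\top]$, where $\epsilon$ is a random sign vector of full support.

\begin{theorem}\label{thm:crit}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item If $G\times H$ has a Hadamard hyperdifference set for some finite group $H$, then $\cS(G)\cap\cF(G)\neq\emptyset$.
\item If $\ri\cS(G)\cap\ri\cF(G)\neq\emptyset$, then $G\times A$ has a Hadamard hyperdifference set for some finite abelian group $A$.
\end{enumerate}
\end{theorem}

For (ii), we must find dyadic arrays that meet the hypotheses of Theorem~\ref{thm:round}. This requires an approximation argument over $\R$ and another at each odd prime.

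Write $\dg$ for the diagonal of a matrix, and abbreviate $\dg\Cov f$ to $\dg f$. The diagonals of matrices in $\cF(G)$ lie in the hyperplane
\[
\cH(G)=\Big\{x\in\R^X:\sum_\chi d_\chi^2x_\chi=n\Big\}.
\]

\begin{lemma}\label{lem:prod}
The affine hull of $\dg\cF(G)$ is $\cH(G)$. If $G$ satisfies the hypothesis of Theorem~\ref{thm:crit}(ii), then so does $G\times A$ for every finite abelian group $A$.
\end{lemma}

\begin{proof}
Suppose that $\sum a_\chi|c_\chi|^2$ is constant on $\Omega(G)$. The phases of $\theta_c$ on different classes are arbitrary, so this Hermitian form is diagonal in the values of $\theta_c$. In other words, the operator $\chi\mapsto a_\chi d_\chi^{-2}\chi$ is multiplication by a class function. Applying it to the trivial character shows that this function is constant. Thus $a_\chi$ is proportional to $d_\chi^2$, which proves the first claim.

Now let $\Sigma\in\ri\cS(G)\cap\ri\cF(G)$. Then $\one=\dg\Sigma$ is interior to $\dg\cF(G)$ within $\cH(G)$. Taking independent symmetric random sign vectors shows that $\Sigma\otimes I\in\ri\cS(G\times A)$. For $c\in\Omega(G)$ and $\alpha\in\widehat A$, the vector $|A|^{1/2}c\otimes\delta_\alpha$ is flat. So $\cF(G\times A)$ contains every block diagonal matrix $\bigoplus_\alpha t_\alpha\Sigma_\alpha$ with $\Sigma_\alpha\in\cF(G)$ and with $t_\alpha\ge0$ averaging to $1$. These include $\Sigma\otimes I$, and their diagonals fill a neighborhood of $\one$ in $\cH(G\times A)$.

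Consequently, any point of $\ri\cF(G\times A)$ can be mixed with one of these matrices to give a point of $\ri\cF(G\times A)$ with unit diagonal. Moving $\Sigma\otimes I$ slightly toward that point lands in both relative interiors.
\end{proof}

We say that an array $f$ for $G$ has \emph{modulus} $N$ if $|\theta_{\hat f(\lambda)}(g)|=N$ for all $\lambda$ and $g$. In that case,
\begin{equation}\label{eq:trace}
\sum_\chi d_\chi^2(\dg f)_\chi=N^2 .
\end{equation}
The $\Omega(G)$-arrays are those of modulus $\sqrt n$. Given arrays $f$ for $G$ and $s$ for $A$, the array $(t,t')\mapsto f(t)\otimes s(t')$ for $G\times A$ is denoted $f\otimes s$. Its modulus is the product of the moduli, and its covariance is $\Cov f\otimes\Cov s$.

\begin{lemma}\label{lem:real}
The convex hull of the matrices $n\Cov w$, as $w$ ranges over arrays of modulus $1$, is a dense subset of $\cF(G)$.
\end{lemma}

\begin{proof}
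These matrices lie in $\cF(G)$ by Parseval's identity. Given a flat vector $c$, write $\theta_c/\sqrt n=z/\bar z$ for a nowhere vanishing class function $z$. The $\Q(i)$-combinations of characters form a finite-dimensional algebra that is closed under conjugation and dense in the class functions. Approximating $z$ in this algebra produces $c'\in\Q(i)^X$ near $c/\sqrt n$ with $|\theta_{c'}|=1$. The conjugate vector $\overline{c'}$ also has this property.

Define $w$ on $\Z_4^k$ by letting $\hat w$ take the values $c',\overline{c'}$ on each conjugate pair of nonreal characters, and the value $\delta_1$ on real characters. Then $w$ is rational and has modulus $1$, and
\[
\Cov w=(1-2^{-k})\re(c'c'^*)+2^{-k}\delta_1\delta_1^\top .\qedhere
\]
\end{proof}

For an odd prime $p$, choose $e\geq2$ with $2^e\nmid p+1$. Then $-1$ is not a power of $p$ modulo $2^e$. We use this in each of the next two lemmas.

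\begin{lemma}\label{lem:padic}
Let $p$ be an odd prime, and let $y\in\Z^X$ satisfy $\theta_y(1)=0$. For every sufficiently large $k$, there is an array $w$ of modulus $1$ such that $p^kw$ is $p$-integral and the following hold modulo $p$: the values of $p^kw$ span the same space as $\one$ and $y$, and $\dg(p^kw)$ is a nonzero scalar times $y$.
\end{lemma}

\begin{proof}
Identify $\Q^X$ with the algebra $\cR=\{\theta_c:c\in\Q^X\}$ under pointwise multiplication, and write $\rho=\theta_\one$. Let $T=\Z_{2^e}$. The arrays on $T$ of modulus $1$ are the elements $w\in\cR[T]$ with $ww^*=1$, where $*$ conjugates coefficients and inverts group elements.

We have $\cR=\Q\rho\times\cR_0$, where $\cR_0$ consists of the functions vanishing at $1$. After adding a multiple of $p(n-\rho)$ to $y$, we may assume that $y$ is invertible in $\cR_0$. Put
\[
x=p^{-k}\rho+p^k\bar y^{-1},\qquad\text{so that}\qquad \bar x^{-1}=p^kn^{-2}\rho+p^{-k}y.
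\]
Let $\pi=\sum\pi_tt$ be the primitive idempotent, in the group ring of $T$ over the $p$-adic integers, that belongs to a faithful character. Our choice of $e$ gives $\pi\pi^*=0$, and $\pi_0$ is an integral power of two. For the invertible element $z=x\pi+1-\pi$, we have
\[
p^kz/z^*=p^k\big(x\pi+\bar x^{-1}\pi^*+1-\pi-\pi^*\big)\equiv\rho\pi+y\pi^*\pmod p
\]
when $k$ is large. Choose $z'\in\cR[T]$ $p$-adically close to $z$, and put $w=z'/z'^*$. Then $w$ has modulus $1$, and
\[
p^kw(t)\equiv\pi_t\one+\pi_{-t}\,y\pmod p.
\]
The first claim follows because $\pi$ and $\pi^*$ are independent modulo $p$. Since $\sum\pi_t^2=0$ and $\sum\pi_t\pi_{-t}=\pi_0$, we also get $\dg(p^kw)\equiv2\pi_0y$.
\end{proof}

\begin{lemma}\label{lem:scalar}
For each odd prime $p$ there is an integer $h_p\geq1$ with the following property. For every $j\geq0$, the trivial group has a dyadic array of modulus $p^{jh_p}$ that is nonzero modulo $p$.
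\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $2^e$th root of unity and $\mathfrak p$ a prime of $\Z[\zeta]$ over $p$. Then $\mathfrak p\ne\bar{\mathfrak p}$, and $\mathfrak p^{h_p}=(\alpha)$ for some $h_p\geq1$. The number $p^{jh_p}(\alpha/\bar\alpha)^j$ is integral and prime to $\bar{\mathfrak p}$, and all its conjugates have absolute value $p^{jh_p}$. Take the element $\big(p^{jh_p},\,p^{jh_p}(\alpha/\bar\alpha)^j\big)$ of $\D[\Z_{2^e}]\cong\D[\Z_{2^{e-1}}]\times\D[\zeta]$.
\end{proof}

Finally, we use Chen's theorem \cite{Chen} that $\Z_p^4\times\Z_2^2$ contains a Hadamard difference set for every odd prime $p$. Equivalently, this group carries a $\pm1$ function whose Fourier coefficients all have absolute value $2p^2$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For (i), write a flat sign vector for $G\times H$ as $(\epsilon_\tau)_{\tau\in\Irr(H)}$ with $\epsilon_\tau\in\{\pm1\}^X$. For each $h\in H$, the vector $c(h)=|H|^{-1/2}\sum_\tau d_\tau\tau(h)\epsilon_\tau$ lies in $\Omega(G)$. Character orthogonality gives
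\[
\frac1{|H|}\sum_hc(h)c(h)^*=\sum_\tau\frac{d_\tau^2}{|H|}\epsilon_\tau\epsilon_\tau^\top\in\cS(G)\cap\cF(G).
\]

For (ii), Lemma~\ref{lem:prod} lets us replace $G$ by $G\times\Z_n^3$. So we may assume that $n$ is a fourth power. Fix $\Sigma\in\ri\cS(G)\cap\ri\cF(G)$. By Lemmas~\ref{lem:prod} and~\ref{lem:real}, there are finitely many arrays $w_i$ of modulus $1$ such that $\Sigma$ is a convex combination of the $n\Cov w_i$ with positive coefficients, and the vectors $\dg w_i$ span $\R^X$.

\smallskip
\emph{Step 1: choice of the abelian factor.} For an array $w$ of modulus $1$, let $N_w$ be the least odd positive integer for which $N_ww$ is dyadic. Let $w_0$ be the array on the trivial group with value $\delta_1$. For an odd prime $p$, call a finite set of arrays of modulus $1$ \emph{$p$-good} if it contains $w_0$ and
\begin{itemize}
\item the values of the $N_ww$ span $\F_p^X$, and so do the vectors $\dg(N_ww)$;
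\item each $v_p(N_w)$ is a multiple of $2h_p$, and $2v_p(N_w)\geq v_p(n)$ for $w\neq w_0$.
\end{itemize}
Applying Lemma~\ref{lem:padic} to $y=\delta_\chi-d_\chi^2\delta_1$ for all $\chi\ne1$ yields a $p$-good set. A $3$-good set is $p$-good for all but finitely many $p$. Hence there is one finite set $\mathcal W$ that contains a $p$-good subset for every odd $p$.

Choose a common multiple $N$ of $n$, the $N_{w_i}$, and the $N_w$ for $w\in\mathcal W$, such that $2h_p$ divides $v_p(N)$ for every odd $p$. Let $A$ be the abelian group of squarefree exponent and order $N^2/n$. Put $G_1=G\times A$ and $X_1=X\times\widehat A$. The $\Omega(G_1)$-arrays are those of modulus $N$.

\smallskip
\emph{Step 2: the dyadic $\Omega(G_1)$-arrays have values generating $\D^{X_1}$, and $\one$ is a $\D$-combination of their diagonals.} Both claims can be checked after localizing at each odd prime $p$. Let $w$ run through a $p$-good subset of $\mathcal W$, and put
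\[
a=v_p(n),\qquad b=v_p(N),\qquad k=v_p(N_w).
\]
We use the arrays $N_ww\otimes s$, where $s$ is a dyadic array for $A$ of modulus $N/N_w$.

Since $h_p$ divides $b-k$, Lemma~\ref{lem:scalar} provides such an $s$ that is nonzero modulo $p$ and supported in any prescribed coordinate $\alpha\in\widehat A$. The values of the resulting arrays span $\F_p^{X_1}$. This proves the first claim.

For the second, put $j=\min(2b-2k,\,2b-a)$, which is divisible by $4$. Choose a subgroup $B\le\widehat A$ of order $p^j$. A product of $j/4$ of Chen's functions is a $\pm1$ function on $B\times\Z_2^{j/2}$. Extended by zero, it is an array for $A$ of modulus $2^{j/4}p^{j/2}$. Scale it to have modulus $N/N_w$. The scaling factor is dyadic, with $p$-adic valuation $\max(0,a/2-k)$. Translating this array to each coset of $B$ and summing the diagonals, we see that
\[
p^{\max(0,\,a-2k)}\dg(N_ww)\otimes\one
\]
is a $\Z_{(p)}$-combination of diagonals of dyadic $\Omega(G_1)$-arrays. The exponent is $0$ for $w\neq w_0$, and it is $a$ for $w_0$.

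By goodness, $\one=\sum_wc_w\dg(N_ww)$ with $c_w\in\Z_{(p)}$. Then \eqref{eq:trace} gives $n=c_{w_0}+\sum_{w\ne w_0}c_wN_w^2$, so $p^a$ divides $c_{w_0}$. Hence $\one\otimes\one$ is a combination of the required kind.

\smallskip
\emph{Step 3: rounding.} Let $f_1,\dots,f_r$ be a finite list of dyadic $\Omega(G_1)$-arrays that suffices for both claims of Step~2 and includes all the arrays $Nw_i\otimes\delta_\alpha$. Consider the affine space
\[
\mathcal B=\Big\{\beta\in\R^r:\sum_l\beta_l\dg f_l=\one\Big\}.
\]
On $\mathcal B$ we have $\sum\beta_l=1$, by \eqref{eq:trace}. This space is defined over $\Q$ and contains a dyadic point, so its dyadic points are dense.

The matrix $\Sigma\otimes I\in\ri\cS(G_1)$ is a positive combination of the covariances of the $Nw_i\otimes\delta_\alpha$, and the diagonals of these arrays span $\R^{X_1}$. We can therefore give the remaining $f_l$ small positive coefficients and then correct the diagonal. This yields a positive $\beta\in\mathcal B$ with
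\[
\Sigma_1:=\sum_l\beta_l\Cov f_l\in\ri\cS(G_1).
\]
These conditions are open in $\mathcal B$, so we may take $\beta$ dyadic.

Now $\Sigma_1=\sum_\epsilon\gamma_\epsilon\epsilon\epsilon^\top$, summed over all sign vectors, has a positive real solution $\gamma$. It also has the dyadic solution
\[
\gamma_\epsilon=2^{-|X_1|}\Big(1+\sum_{i<j}(\Sigma_1)_{ij}\epsilon_i\epsilon_j\Big).
\]
By density again, it has a positive dyadic solution, and the unit diagonal forces $\sum\gamma_\epsilon=1$. The sign vectors generate $\D^{X_1}$. Theorem~\ref{thm:round} and Lemma~\ref{lem:signarray} now give a Hadamard hyperdifference set for the product of $G_1$ with an abelian 2-group.
\end{proof}

\section{Hyperdifference sets for 2-groups}

For the groups in this section we match second moments exactly and apply Theorem~\ref{thm:round} directly. Let $J$ be a finite nilpotent associative algebra over $\F_8$. The 2-group $H=1+J$ acts by conjugation on $J$, and hence on the additive character group $\widehat J$. Put $G=\widehat J\rtimes H$.

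\begin{theorem}\label{thm:alg}
There is a finite abelian 2-group $T$ such that $G\times T$ has a Hadamard hyperdifference set.
\end{theorem}

\begin{cor}\label{cor:2gp}
Every finite 2-group is a subgroup of a finite 2-group that has a nontrivial hyperdifference set.
\end{cor}

\begin{proof}
A nontrivial 2-group $P$ embeds in $1+J$, where $J$ is the augmentation ideal of $\F_8[P]$. This ideal is nilpotent, so Theorem~\ref{thm:alg} applies.
\end{proof}

For $x\in J$, let $e_x=|J|^{-1}\sum_{a\in\widehat J}a(x)\,a\in\C[G]$ be the corresponding idempotent. Let $H_x$ be the centralizer of $x$ in $H$, and let $\m_x=x\F_8[x]$ be the subalgebra generated by $x$. Then $1+\m_x$ is a central subgroup of $H_x$. The irreducible characters of $G$ are indexed by the pairs $(x,\tau)$, where $x$ represents an $H$-orbit in $J$ and $\tau\in\Irr(H_x)$.

Let $w$ be an $H$-invariant function on $J\times J$ that is supported on the pairs with $\m_x=\m_y$. Then
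\[
z_w=\sum_{x,y\in J}w(x,y)\,e_x\,(1+y)
\]
is central in $\C[G]$. (When $w$ is the identity matrix, this is an analogue of the ribbon element of the Drinfeld double of $H$, which suggested the construction.) It acts in the representation $(x,\tau)$ as the scalar
\begin{equation}\label{eq:cw}
c(w)_{(x,\tau)}=\sum_yw(x,y)\,\xi_\tau(1+y),
\end{equation}
where $\xi_\tau$ is the central character of $\tau$ restricted to $1+\m_x$. The coefficient of $g^{-1}$ in $z_w$ is $\theta_{c(w)}(g)/|G|$, while the coefficient of $a(1+y)$ is $|J|^{-1}\sum_xw(x,y)a(x)$. Since $|G|=|J|^2$, we obtain two criteria.
\begin{itemize}
\item If every row $w(x,\cdot)$ has a $\pm1$-valued Fourier transform on the multiplicative group $1+\m_x$, then $c(w)$ is a sign vector.
\item If every column $w(\cdot,y)$ has a $\pm1$-valued Fourier transform on the additive group $\m_y$, then $c(w)$ is flat.
\end{itemize}

Fix a nonzero algebra $\m=\m_x$. Its generators are the elements of $\m\setminus\m^2$. Let $(Q,Q_0)$ be either $(\m,\m^2)$ or $(1+\m,1+\m^2)$. In both cases $Q/Q_0\cong\m/\m^2\cong\F_2^3$, and we call the seven nontrivial cosets \emph{cells}. A function $u$ on $Q$ is \emph{admissible} if, on each coset $\xi Q_0^\perp$ in $\widehat Q$, its Fourier transform has the form
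\begin{equation}\label{eq:adm}
\hat u(\xi\kappa)=\pm\kappa(C)\qquad(\kappa\in Q_0^\perp)
\end{equation}
for some cell $C$ and some sign, both of which may depend on the coset. This coset contributes $\pm|Q_0|^{-1}\bar\xi\,1_C$ to $u$. In particular, $u$ is supported on the generators.

\begin{lemma}\label{lem:match}
There are a random sign vector $\epsilon$ and a random flat vector $c$, both with finite support and dyadic probabilities, such that $\E[\epsilon\epsilon^\top]=\E[cc^*]$. At least one value of $c$ is rational.
\end{lemma}

\begin{proof}
For generators $x,y$ of the same algebra $\m\neq0$, put $p(x,y)=1/4$ if they lie in the same cell, and $p(x,y)=1/8$ otherwise. For each orbit representative $x\ne0$, independently choose an admissible row $w(x,\cdot)$ as follows. On each coset in \eqref{eq:adm}, independently take a uniform sign and a cell $C$, where the cell containing $y$ has probability $p(x,y)$. Let $w(0,0)$ be another independent uniform sign. Since $H_x$ fixes $\m_x$ pointwise, $w$ extends uniquely to an $H$-invariant function. Put $\epsilon=c(w)$.

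Character orthogonality shows that $\E[w(x,y)\overline{w(x',y')}]$ vanishes unless $(x,y)$ and $(x',y')$ are conjugate. For conjugate pairs of generators of $\m_x\ne0$, it equals $p(x,y)/|\m_x^2|$. This answer is symmetric in $x$ and $y$. So if we instead choose the columns at random in the same way, using the additive groups, then we obtain a random flat vector $c$ with the same second moments. Every invariant $w$ with admissible columns and $w(0,0)=\pm1$ occurs with positive probability.

It remains to find such a $w$ with $c(w)$ rational. Let $2^e\geq4$ be a multiple of the exponent of $G$. For odd $j$, write $y^{(j)}=(1+y)^j-1$. By \eqref{eq:cw}, it suffices that $w$ be rational and that $w(x,y^{(j)})=w(x,y)$ for all odd $j$.

Take one nonzero $\m$ from each $H$-orbit, and fix a generator $y_0$. The group $\Aut(\m)$ acts simply transitively on the generators. The automorphisms $y_0\mapsto y_0^{(j)}$ form a quotient $\Gamma$ of $(\Z/2^e\Z)^\times$, so every subgroup of $\Gamma$ is generated by two elements. Moreover, $\Gamma$ acts trivially on $\m/\m^2$. Hence the stabilizer in $\Gamma$ of a coset of $(\m^2)^\perp$ in $\widehat\m$ acts on that coset by translations, and these span a subspace of $(\m^2)^\perp\cong\F_2^3$ of dimension at most two. Some cell $C$ annihilates this subspace, and then \eqref{eq:adm} is invariant under the stabilizer.

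Making one such choice in each $\Gamma$-orbit of cosets gives a $\Gamma$-invariant admissible function $u$ on $\m$, and $u$ is rational. Set $w(\gamma x,\gamma y_0)=u(x)$ for $\gamma\in\Aut(\m)$, extend by $H$-invariance, and put $w(0,0)=1$. This $w$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Keep the notation above, and put $\Sigma=\E[\epsilon\epsilon^\top]$. Let $c_1,\dots,c_r$ be the values of $c$, with probabilities $\beta_i$ and with $c_1$ rational. They lie in $\D[\zeta]^X$, where $\zeta$ is a primitive $2^e$th root of unity. For the automorphism $\sigma_j\colon\zeta\mapsto\zeta^j$, we have $\theta_{\sigma_jc_i}(g^j)=\sigma_j\theta_{c_i}(g)$. So the Galois conjugates of the $c_i$ are flat as well.

Let $T_0=\Z_{2^e}^l$ with $l$ large. All but a fraction $2^{-l}\le\beta_1$ of its characters have order $2^e$, and these fall into Galois orbits of size $2^{e-1}$. For each $i\geq2$, reserve $\beta_i|T_0|/2^{e-1}$ of the orbits, and define $\hat f(\lambda^j)=\sigma_jc_i$ on each of them. On every other character, put $\hat f=c_1$. Galois equivariance makes $f$ a dyadic $\Omega(G)$-array. Its covariance is the average of the Galois conjugates of $\sum\beta_ic_ic_i^*=\Sigma$, and this average is $\Sigma$.

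We now compare the two $\D$-modules in Theorem~\ref{thm:round}. To each orbit representative $x\ne0$, coset $\xi Q_0^\perp$ for $Q=1+\m_x$, and cell $C$, attach a vector $a\in\Z^X$. Its $(x,\tau)$ coordinate is $\kappa(C)$ when $\xi_\tau=\xi\kappa$ with $\kappa\in Q_0^\perp$, and all its other coordinates vanish. Include also the indicator vector of the characters with $x=0$. Every value of $\epsilon$ is a signed sum of these vectors, and flipping one sign changes it by $\pm2a$. So the values of $\epsilon$ generate the module $\Lambda=\sum_a\D a$. Furthermore,
\[
\Sigma=\sum_ap_a\,aa^\top,\qquad p_a\in\{1,\tfrac14,\tfrac18\}.
\]

Every linear character of $1+\m_x$ occurs as some $\xi_\tau$. Orthogonality of the characters of $\F_2^3$ therefore provides vectors $a^\vee\in\D^X$ with $a^\vee\cdot a'=\delta_{a,a'}$. It follows that $\Lambda=\D^X\cap\Sigma\Q^X$. Since $\Cov f=\Sigma$, the values of $f$ lie in $\Lambda$. Conversely, $a=p_a^{-1}\Sigma a^\vee$ is a $\D$-combination of values of $f$. The two modules agree, and Theorem~\ref{thm:round} and Lemma~\ref{lem:signarray} complete the proof.
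\end{proof}

\section{Hyperdifference sets for projective linear groups}

\begin{theorem}\label{thm:psl}
Let $q\geq4$ be a prime power.
\begin{enumerate}[(i)]
\item If $\PSL_2(q)\times H$ has a Hadamard hyperdifference set for some finite group $H$, then $q\equiv1\pmod4$ and $q\neq5$.
\item If $q\equiv1\pmod 4$ is sufficiently large, then $\PSL_2(q)\times A$ has a Hadamard hyperdifference set for some finite abelian group $A$.
\end{enumerate}
\end{theorem}

We use the classical character table of $G=\PSL_2(q)$; see \cite[Section~38]{Dor}. Put $\ell=(q+1)/\gcd(2,q-1)$, so that $n=q(q-1)\ell$. Let $\epsilon$ be a sign vector, write $\theta=\theta_\epsilon$, and denote by $\epsilon_1,\epsilon_q$ the signs of the trivial and Steinberg characters.

For odd $q$ there are two exceptional characters. Their degree is $(q+1)/2$ when $q\equiv1\pmod4$, and $(q-1)/2$ when $q\equiv3\pmod4$. Let $h$ and $h'$ be the sum and the difference of their signs. All remaining characters have degree $q\pm1$. Let $s$ be the sum of the signs in degree $q+1$, increased by $h/4$ if $q\equiv1\pmod4$. Let $t$ be the sum of the signs in degree $q-1$, increased by $h/4$ if $q\equiv3\pmod4$. Then
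\begin{equation}\label{eq:one}
\theta(1)=\epsilon_1+q^2\epsilon_q+(q+1)^2s+(q-1)^2t.
\end{equation}
On the nontrivial unipotent classes, $\theta$ takes the values $U\pm\Delta$, where $U=\epsilon_1+(q+1)s-(q-1)t$ and
\[
\Delta=\tfrac14(q+1)\sqrt q\,h',\qquad \Delta=\tfrac14(q-1)\sqrt{-q}\,h',\qquad\text{or}\qquad\Delta=0,
\]
according as $q\equiv1\pmod4$, $q\equiv3\pmod4$, or $q$ is even. With $\beta=\epsilon_1-q\epsilon_q$ and $R=\beta-2(q-1)t$, we have
\begin{equation}\label{eq:U}
(q+1)U=qR+\theta(1).
\end{equation}

Let $b$ generate a nonsplit torus, which has order $\ell$. Then $\theta(b^l)=\beta-(q-1)\hat y(l)$ for $l\neq0$. Here $y$ is the even function on $\Z_\ell$ with $y_0=0$ that lists the signs in degree $q-1$, with $y_{\ell/2}=h/2$ when $q\equiv3\pmod4$. Note that $\hat y(0)=2t$. Let $C$ be the mean of $\theta(b^l)^2-n$ over $l\neq0$. Parseval's identity on $\Z_\ell$ gives
\begin{equation}\label{eq:C}
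R^2+(\ell-1)C=\ell\big(\beta^2-(\ell-1)(q-1)-(q-1)^2\delta\big),
\end{equation}
where $\delta=h'^2/4$ if $q\equiv3\pmod4$, and $\delta=0$ otherwise.

\subsection{The congruence condition}

\begin{proof}[Proof of Theorem~\ref{thm:psl}(i)]
By Theorem~\ref{thm:crit}(i), there is a random sign vector with $\E|\theta(g)|^2=n$ for every $g$. Suppose $q\not\equiv1\pmod4$. Then $\E U^2=n-\frac14q(q-1)^2\E\delta$. By \eqref{eq:U} and convexity, $(q+1)\E U^2\le q\E R^2+n$. Therefore
\[
\E R^2\geq n-\tfrac14(q+1)(q-1)^2\E\delta\geq n-\ell(q-1)^2\E\delta.
\]
Compare this with \eqref{eq:C}, using $\E C=0$ and $\beta^2\le(q+1)^2$. The result is $(\ell-1)(q-1)\le3q+1$, which leaves only $q=4$ and $q=7$.

For $\PSL_2(4)\cong\PSL_2(5)$, the value $\theta(1)=\pm1\pm9\pm9\pm16\pm25$ always has square at least $64>60$. For $\PSL_2(7)$, the degrees are $1,3,3,6,7,8$. If the last two signs agree, then $|\theta(1)|\geq58$, so this event has probability at most $168/58^2<1/20$. If they differ, then $|\theta(g)|\geq14$ for $g$ of order $3$. Thus $\E\theta(g)^2\geq\frac{19}{20}\cdot196>168$, a contradiction.
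\end{proof}

\subsection{Matching the second moments}
From now on, $q=4r+1$ is large. All characters of $G$ are then real. Let $a$ generate a split torus, which has order $2r$. The signs in degree $q+1$ are indexed as $x_1,\dots,x_{r-1}$. Extend them to an even function on $\Z_{2r}$ with $x_0=0$ and $x_r=h/2$. Then
\[
\theta(a^l)=\epsilon_1+q\epsilon_q+(q+1)\hat x(l)\qquad(l\neq0).
\]
For $i=0,1$, put
\[
L_i=\{1\le j<r:j\equiv i\bmod 2\},\qquad k_i=|L_i|=\frac q8+O(1),\qquad S_i=\sum_{j\in L_i}x_j.
\]
We have $\hat x(0)=2s$ and $\hat x(r)=2s'$, where $s'=S_0-S_1+(-1)^rh/4$.

The conjugacy classes consist of four \emph{special} classes and three \emph{blocks}. The special classes are those of $1$, the two nontrivial unipotent classes, and that of $a^r$. The blocks are $\{a^l:l\in L_0\}$, $\{a^l:l\in L_1\}$ and $\{b^l:1\le l\le r\}$. The means $\mu_0,\mu_1,\mu_2$ of $\theta$ on the blocks are
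\begin{equation}\label{eq:mu}
\mu_i=\epsilon_1+q\epsilon_q+\frac{q+1}{k_i}\Big(\frac{(-1)^irh}4-s\,1_{i=0}-s'\,1_{i\equiv r\ (2)}\Big)\quad(i=0,1),\qquad\mu_2=\beta+4t.
\end{equation}
All three are $O(q)$ for every sign vector.

Call a random sign vector \emph{symmetric} if its law is unchanged when we permute the characters indexed by $L_0$, those indexed by $L_1$, those of degree $q-1$, or the two exceptional characters. Put $\kappa_i=(k_i^2-S_i^2)/(k_i(k_i-1))$, and define
\begin{align*}
Z_1&=q^{-3}\big(\theta(1)^2-n\big), & Z_2&=q^{-2}C,\\
Z_3&=q^{-2}\Big(U^2+\Delta^2-n+\frac{q^2(q-1)}{2(q+1)^2}\,C\Big), & Z_4&=q^{-3}\big(\theta(a^r)^2-n\big),\\
Z_5&=q(\kappa_0-\kappa_1), & Z_6&=(-1)^rq^{-3/2}(V_0-V_1),
\end{align*}
where $V_i=2r(q+1)^2\kappa_0(1-1/k_i)+\mu_i^2$.

\begin{lemma}\label{lem:sym}
Suppose $\epsilon$ is symmetric and $\E Z_1=\dots=\E Z_6=0$. Then the matrix $K=n^{-1}\E[\theta\theta^\top]$, indexed by conjugacy classes, has unit diagonal and is invariant under permutations within each block.
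\end{lemma}

\begin{proof}
Split $\epsilon$ into three parts. The first is constant on each of the three families of nonexceptional characters above. The second is supported on $L_0\cup L_1$ and sums to zero on each $L_i$. The third is supported in degree $q-1$ and sums to zero. By symmetry, the parts are uncorrelated, and the third has scalar covariance on its subspace. The second has covariance $\E\kappa_i$ on the part of its subspace that belongs to $L_i$. Since $\E Z_5=0$, this too is scalar.

On $\Z_{2r}$, the span of $\delta_0$, $\delta_r$ and the indicators of the even and odd residues is invariant under the Fourier transform. So is its orthogonal complement among even functions. Hence $\epsilon\mapsto\theta$ maps the second subspace onto the functions that are supported on the first two blocks and sum to zero on each, multiplying squared norms by $2r(q+1)^2$. Likewise, it maps the third subspace by a similarity onto the functions with sum zero on the third block. It maps the first subspace to functions that are constant on blocks. This proves the invariance of $K$, and shows that $\E\theta(a^l)^2=\E V_i$ for $l\in L_i$.

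Symmetry also gives $\E[U\Delta]=0$. The equations for $Z_1,\dots,Z_4$ therefore give $\E\theta^2=n$ on the special classes and on the third block. The equation for $Z_6$ says that $\E\theta^2$ is constant on the remaining classes. This constant is $n$, because $\theta^2$ always has mean $n$ over $G$.
\end{proof}

Let $K_7$ be the $7\times7$ matrix of second moments of the four special values of $\theta$ and of $\mu_0,\mu_1,\mu_2$, divided by $n$. A matrix with the properties in Lemma~\ref{lem:sym} is determined by $K_7$.

\begin{lemma}\label{lem:dist}
For every large $q\equiv1\pmod4$, there is a symmetric random sign vector of full support with $\E Z_1=\dots=\E Z_6=0$. These can be chosen so that, as $q\to\infty$,
\[
K_7\longrightarrow\begin{pmatrix}K_*&0\\0&0\end{pmatrix},\qquad
K_*=\begin{pmatrix}1&1/2&1/2&0\\1/2&1&0&0\\1/2&0&1&0\\0&0&0&1\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
We use parameters $(v,\lambda,\gamma,v',\rho_1,\rho_2)$ near
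\begin{equation}\label{eq:base}
(1/32,\ 2,\ 3/4,\ 1/8,\ 0,\ 0).
\end{equation}
Let $\epsilon_q$ and $\eta$ be independent uniform signs. Let $\epsilon_1$ and $\eta'$ be signs with conditional means $\gamma\epsilon_q$ and $\rho_1\eta+\rho_2\epsilon_q$. Independently, choose one of two cases:
\[
\begin{array}{l|cccc}
 &\text{probability}&h&t&S_0-S_1\\ \hline
\text{common}&1-\lambda/q&0&\eta\sqrt{vq}+O(1)&\eta'\sqrt{v'q}+O(1)\\
\text{rare}&\lambda/q&2&q/8+O(1)&O(1)
\end{array}
\]
In both cases we require $S_0+S_1=-t-\epsilon_q$. The bounded errors are chosen so that $t\equiv r$ and $S_i\equiv k_i\pmod2$, which is possible because $k_0+k_1=r-1$. For large $q$ we have $|t|\le r$ and $|S_i|\le k_i$. So sign vectors with these sums exist, and we choose uniformly among them.

Equation \eqref{eq:one} becomes $\theta(1)=\frac14(q+1)^2h-4qt+O(q)$. Thus
\[
\begin{array}{lll}
\theta(1)=-4qt+O(q),&\quad R=-2qt+O(q)&\quad\text{in the common case},\\
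\theta(1)=O(q),&\quad R=-q^2/4+O(q)&\quad\text{in the rare case}.
\end{array}
\]
Up to errors $o(q^3)$, it follows that
\begin{equation}\label{eq:mom}
\begin{gathered}
\E\theta(1)^2=16vq^3,\qquad \E R^2=(4v+\lambda/16)q^3,\\
\E[R\,\theta(1)]=8vq^3,\qquad \E\theta(a^r)^2=4v'q^3.
\end{gathered}
\end{equation}
We also have the exact values
\[
\E\beta^2=q^2-2\gamma q+1,\qquad \E\Delta^2=\tfrac14q(q+1)^2(1-\lambda/q).
\]
Together with \eqref{eq:C}, these give the limits of $\E Z_1$, $\E Z_2$ and $\E Z_4$. For $Z_3$, equations \eqref{eq:U} and \eqref{eq:C} yield the identity
\[
q^2Z_3=\frac{q^2}{q+1}\Big(\frac{\beta^2}2-\frac{(q-1)^2}4\Big)+\frac{2qR\,\theta(1)+\theta(1)^2}{(q+1)^2}+\Delta^2-n .
\]
Up to $o(q^2)$, the four terms on the right have expectations
\[
\tfrac14q^3+(\tfrac14-\gamma)q^2,\qquad16vq^2,\qquad\tfrac14q^3+(\tfrac12-\tfrac\lambda4)q^2,\qquad-\tfrac12q^3 .
\]
For $Z_5$, we have $\E S_i^2=O(q)$, and hence $\E(\kappa_0-\kappa_1)=-64q^{-2}\E(S_0^2-S_1^2)+O(q^{-2})$. Here $\E(S_0^2-S_1^2)=-\rho_1\sqrt{vv'}\,q+o(q)$. For $Z_6$, note that $V_0-V_1=\mu_0^2-\mu_1^2+O(q)$. The rare case contributes $O(q)$ to the expectation. In the common case, \eqref{eq:mu} gives
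\[
\mu_0^2-\mu_1^2=-16q\epsilon_q\big(s+(-1)^rs'\big)+O(q).
\]
Altogether, $(\E Z_1,\dots,\E Z_6)$ converges to
\[
\Big(16v-\frac12,\ \ \frac12-8v-\frac\lambda8,\ \ \frac34-\gamma+16v-\frac\lambda4,\ \ 4v'-\frac12,\ \ 64\sqrt{vv'}\rho_1,\ \ -16\sqrt{v'}\rho_2\Big).
\]

This map vanishes at \eqref{eq:base}, and its Jacobian there is triangular and invertible. So every neighborhood of \eqref{eq:base} contains finitely many parameter values whose images have $0$ in the interior of their convex hull. For large $q$, the same holds for the actual expectations. We may therefore mix the corresponding distributions with each other, and with an arbitrarily small positive multiple of the uniform distribution, so that all six expectations vanish exactly.

Finally, consider the moments at \eqref{eq:base}. By \eqref{eq:U} and \eqref{eq:mom}, each of $\E U^2$, $\E\Delta^2$ and $\E[U\theta(1)]$ is asymptotic to $n/2$. The normalized moments of $\theta(a^r)$ with the other special values tend to zero, as does $\mu_i^2/n$. Hence $K_7$ has the stated limit there. The limiting moments depend continuously on the parameters, so shrinking the neighborhood slowly as $q$ grows finishes the proof.
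\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psl}(ii)]
Take $\epsilon$ from Lemma~\ref{lem:dist}. It has full support, so $\E[\epsilon\epsilon^\top]\in\ri\cS(G)$, and $K$ and $K_7$ are positive definite. By Theorem~\ref{thm:crit}, it suffices to show that $\E[\epsilon\epsilon^\top]\in\ri\cF(G)$.

Let $\mathcal C_d$ be the convex hull of the matrices $\re(\omega\omega^*)$, where $\omega\in\C^d$ has unimodular entries. The identity matrix is interior to $\mathcal C_d$ among symmetric matrices with unit diagonal. Since the character table is real, our task is to show that $K\in\ri\mathcal C_{|X|}$. It is enough to prove that
\[
K'=(K-\varepsilon I)/(1-\varepsilon)\in\mathcal C_{|X|}
\]
for some $\varepsilon>0$. If $\varepsilon$ is small enough in terms of $q$, then $K'$ has the properties in Lemma~\ref{lem:sym}, and its matrix $K'_7$ is positive definite and has the limit in Lemma~\ref{lem:dist}.

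Let $\omega=(1,e^{i\pi/4},e^{-i\pi/4},\pm1)$ with a uniform sign. Then
\[
K_*=2^{-1/2}\,\E\re(\omega\omega^*)+(1-2^{-1/2})I,
\]
so $K_*$ is positive definite and lies in $\ri\mathcal C_4$. For large $q$, the upper left $4\times4$ block $K_4$ of $K'_7$ therefore equals $\re\E[zz^*]$ for some random $z\in\C^4$ with unimodular entries. Write
\[
K_7'=\begin{pmatrix}K_4&K_4B^\top\\ BK_4&BK_4B^\top+P\end{pmatrix}.
\]
Here $P$ is positive definite, and both $B$ and $P$ tend to zero. Let $\xi\in\{\pm1\}^3$ be uniform and independent of $z$, and put $z'=Bz+P^{1/2}\xi$. The real part of the second moment matrix of $(z,z')$ is $K'_7$. For large $q$, the three entries of $z'$ always lie in the unit disc.

Any point of the unit disc is the mean of $k$ unimodular numbers, for every $k\geq2$. Define a random unimodular class function that equals $z$ on the special classes. On each block, give it values whose mean is the corresponding entry of $z'$, arranged in a uniformly random order. The real part of its second moment matrix has unit diagonal, is invariant under permutations within blocks, and has reduced matrix $K'_7$. So it equals $K'$, and $K'\in\mathcal C_{|X|}$.
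\end{proof}

\begin{rem}
In a self-dual group, the class sizes are the squares of the character degrees. The groups in Theorem~\ref{thm:psl}(ii) have classes of size $q(q+1)$, which is not a square. They are therefore neither self-dual nor solvable.
\end{rem}

\begin{rem}
Three questions remain open. We have not computed the threshold for $q$ in Theorem~\ref{thm:psl}(ii). Theorem~\ref{thm:crit} does not decide the case in which the two convex sets meet but their relative interiors do not. Finally, Theorem~\ref{thm:psl}(i) shows that not every finite group is a direct factor of a group with a Hadamard hyperdifference set. We do not know whether every finite group is a \emph{subgroup} of one, as every 2-group is.
\end{rem}

\end{document}
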